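# Weak p-adic cell decomposition by the nearest centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Leenknegt's theorem that the intersection of two weak p-adic cells is a finite disjoint union of weak cells with the same centres. We assign each point to its nearest centre, after which a single congruence replaces the usual case analysis. The proof handles arbitrary Boolean combinations and any number of centres at once. We also give a complete proof of her theorem relating strong cell decomposition to definable Skolem functions, without assuming that addition is definable.

## 1. Introduction

The main theorem of Leenknegt's paper [L, Theorem 2.1], on which its cell decompositions rest, is the following. (References to [L] are to the arXiv version. Definitions are in §2.)

> In any expansion of $\mathcal L_{\rm dist}$ on an $(\mathbb F_q,\mathbb Z)$-field, the intersection of two weak cells with centres $c_1,c_2$ is a finite disjoint union of weak cells, each with centre $c_1$ or $c_2$.

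**Previous proofs.** The proof in [L], in the tradition of Denef [D], compares $v(t-c_1)$ with $v(c_1-c_2)$. It treats separately a near region, a far region and a band of intermediate shells. On the shells it passes to a finer system of cosets and uses a three-case addition table [L, Lemma 1.4]. The proof of the semi-affine analogue [L2, Proposition 2.3] also uses three regions, subdivided into shells. I know of no simpler earlier proof.

**What is new.** Our proof (§3) has one region for each centre, and all regions are treated by the same argument. It needs no shells, no finer cosets and no addition table. It also proves more: complements, any number of centres, and comparisons $v(t-c_i)<v(t-c_j)+\ell$ are covered at no extra cost. In [L] these comparisons require a second case analysis. Quantifier elimination follows at once (§4).

Choosing a nearest point is a familiar device in valued fields. So is the fact that leading terms can be added when there is no cancellation (see [F]). Our observation is that these two ideas suffice.

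The other theorem of [L], Theorem 3.3, adapts a result of Mourgues [M]: given enough scalars, strong cell decomposition is equivalent to the existence of definable Skolem functions. Its proof uses the translation $t\mapsto t-c(x)$, although addition is not assumed definable. In §5 we prove this theorem, under the minimality assumption implicit in [L], for all $(\mathbb F_q,\mathbb Z)$-fields. The proof is short when addition is definable. The general case takes longer, because it supplies the missing step.

No result of [L] is used.

## 2. Definitions

Let $K$ be an *$(\mathbb F_q,\mathbb Z)$-field*: a valued field with residue field $\mathbb F_q$ and value group $\Gamma$ elementarily equivalent to $\mathbb Z$. Write $v$ for the valuation, with $v(0)=\infty$, and $\mathcal O$ for the valuation ring. Fix $\pi$ with $v(\pi)=1$.

Let $n,m\ge1$ and $N=|(\mathcal O/\pi^m)^\times|$. Each $x\in K^\times$ can be written as $\pi^\ell y^Nu$ with $0\le \ell<N$ and $u\in\mathcal O^\times$. Here $u$ is unique up to the $N$-th power of a unit, so $\mathrm{ac}_m(x)=u\bmod\pi^m$ defines a homomorphism. Put
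$$Q_{n,m}=\{x\in K^\times: v(x)\in n\Gamma,\ \mathrm{ac}_m(x)=1\}.$$
This is the group used in [L]: such an $x$ lies in $y^n(1+\pi^m\mathcal O)$ whenever $nv(y)=v(x)$ and $\mathrm{ac}_m(y)=1$.

The group $Q=Q_{n,m}$ has finite index in $K^\times$, and
$$Q\cap\mathcal O^\times=1+\pi^m\mathcal O.\tag{1}$$
So $K$ is partitioned into finitely many *classes* $\lambda Q$, one of which is $\{0\}$. Any finitely many of the groups $Q_{n,m}$ contain a common one.

The language $\mathcal L_{\rm dist}$ consists of the relations $v(x-y)<v(z-t)$ and $y-x\in zQ_{n,m}$. Fix an expansion $\mathcal L$ of it. "Definable" means $\mathcal L$-definable with parameters. The ordered set $\Gamma\cup\{\infty\}$ is interpretable, together with integer shifts and congruence classes modulo each $n$.

A function $f:K^k\to K$ is *order-definable* if $v\circ f$ is definable. Differences of definable functions are order-definable. If $f$ is order-definable, so is $\pi^\ell f$ for $\ell\in\mathbb Z$.

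Let $\Delta$ be a set of order-definable functions of $x\in K^k$. A *$\Delta$-precell* is a Boolean combination of conditions
$$v(a(x))<v(a'(x))+\ell,\qquad b(x)-b'(x)\in\lambda Q_{n,m},$$
where $a,a'\in\Delta$, $\ell\in\mathbb Z$, $\lambda\in K$, and $b,b'$ are quantifier-free definable. A *weak cell*, or *$\Delta$-cell*, is a set
$$\{(x,t)\in D\times K:\ v(a(x))<v(t-c(x))<v(a'(x)),\ \ t-c(x)\in\lambda Q_{n,m}\},\tag{2}$$
where either inequality may be omitted. The *base* $D$ is a $\Delta$-precell, the *bounds* $a,a'$ lie in $\Delta$, and the *centre* $c$ is quantifier-free definable.

## 3. The main theorem

Fix centres $c_1,\dots,c_r$. Let $\Delta^*$ consist of the functions $\pi^\ell f$, where $\ell\in\mathbb Z$ and either $f\in\Delta$ or $f=c_i-c_j$. These functions are order-definable and include $0$. Call the following conditions on $(x,t)$ *basic*:

- (a) $x\in D$, where $D$ is a $\Delta^*$-precell;
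- (b) $t-c_j\in\lambda Q_{n,m}$;
- (c) $v(f)<v(g)+\ell$, where $f,g\in\Delta^*\cup\{t-c_1,\dots,t-c_r\}$ and $\ell\in\mathbb Z$.

**Theorem 1.** *Every Boolean combination $X$ of basic conditions is a finite disjoint union of $\Delta^*$-cells with centres among $c_1,\dots,c_r$.*

An intersection of two $\Delta$-cells is a conjunction of basic conditions, so this contains [L, Theorem 2.1]. If the two centres are given only on their bases, work over the intersection of the bases.

Fix $Q=Q_{n,m}$. The *pattern* of a pair $(u,d)\in K^2$ consists of the classes $uQ$ and $dQ$ and the truth values of
$$v(d)<v(u)+\ell,\qquad v(u)<v(d)+\ell\qquad(0\le \ell\le m).$$
There are finitely many patterns.

**Lemma 2.** *The pattern of $(u,d)$ determines whether $v(u+d)=\min(v(u),v(d))$. When this equality holds, the pattern also determines $(u+d)Q$.*

*Proof.* Let $(u,d)$ and $(u',d')$ have the same pattern. By symmetry assume $v(u)\le v(d)$. We may assume $u\neq0$, since otherwise all four elements vanish. Then $z=d/u$ and $z'=d'/u'$ lie in $\mathcal O$. Either both lie in $\pi^m\mathcal O$, or they have the same valuation and the same class. By (1), in either case
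$$z\equiv z'\pmod{\pi^m}.$$
So $1+z$ is a unit if and only if $1+z'$ is, and then their ratio lies in $1+\pi^m\mathcal O\subseteq Q$. Now use $u+d=u(1+z)$ and $u'+d'=u'(1+z')$. ∎

*Proof of Theorem 1.* We may assume that all conditions (b) use the same group $Q$. Call a set *$i$-simple* if it is a Boolean combination of basic conditions in which $t$ occurs only through $u=t-c_i$.

**Reduction to one centre.** Let
$$W_i=\{(x,t): v(t-c_j)\le v(t-c_i)\text{ for all }j\}$$
be the set where $c_i$ is a nearest centre. Put $d_j=c_i-c_j$, so that $t-c_j=u+d_j$. By the ultrametric inequality, $v(u+d_j)\le v(u)$ is equivalent to
$$v(t-c_j)=\min(v(u),v(d_j)).\tag{3}$$

Prescribing the pattern of $(u,d_j)$ is an $i$-simple condition. By Lemma 2, therefore, $W_i$ is $i$-simple, and on $W_i$ every condition (b) is equivalent to an $i$-simple one. By (3) the same holds for every condition (c), since a comparison of two minima is a Boolean combination of comparisons of their entries.

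The sets $X,W_1,\dots,W_r$ are Boolean combinations of basic conditions. Hence
$$X_i=(X\cap W_i)\setminus(W_1\cup\dots\cup W_{i-1})$$
is $i$-simple. The sets $X_i$ partition $X$.

**One centre.** Partition $X_i$ according to the class of $u$ and the truth values of the conditions defining $X_i$. A piece with $u=0$ has the form $\{x\in D,\ u=0\}$, which is a cell.

On a piece with $u\ne0$, comparisons of $v(u)$ with itself are already decided. Every other comparison involving $u$, or its negation, has the form $v(a)<v(u)$ or $v(u)<v(a)$ with $a\in\Delta^*$. Indeed, powers of $\pi$ absorb the shifts and make weak inequalities strict. Partition the base according to the ordering of the finitely many values $v(a)$, and keep only a greatest lower bound and a least upper bound. Each resulting set is a cell with centre $c_i$. ∎

The proof adds to the bases only comparisons between members of $\Delta^*$ and conditions $c_i-c_j\in\lambda Q$. The cells it produces with $\lambda=0$ have no bounds.

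## 4. Quantifier elimination

**Corollary 3** ([L, Proposition 2.6]). *With constants from $K$ and the relations $v(x-y)<v(z-t)+\ell$ added, $\mathcal L_{\rm dist}$ eliminates quantifiers. Every $\mathcal L_{\rm dist}$-definable subset of $K^{k+1}$ is a finite disjoint union of weak cells whose centres are variables or constants.*

*Proof.* Let $s,s'$ range over the variables $x_i$ and the constants, and let $\Delta=\{\pi^\ell(s-s')\}$. The relation $y-x\in zQ$ says that $y-x$ and $z-0$ lie in the same one of finitely many classes. So every quantifier-free formula in $(x,t)$ is a Boolean combination of basic conditions with centres among the $s$. Theorem 1 partitions it into cells with quantifier-free bases.

It remains to project such a cell (2). If there is no lower bound, the projection is $D$. Otherwise it is the subset of $D$ defined by
$$\bigvee_{j=1}^n\big[\,v(a)+j\in v(\lambda)+n\Gamma\ \wedge\ v(a)+j<v(a')\,\big],$$
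with the last inequality omitted if there is no upper bound. For $a=\pi^\ell(s-s')$, the congruence depends only on the class of $s-s'$. So the projection is quantifier-free definable. ∎

## 5. Skolem functions

The structure $(K,\mathcal L)$ has *strong cell decomposition* if every definable subset of every $K^{k+1}$ is a finite disjoint union of sets (2) with definable base, bounds and centre. Any definable base $D$ is a precell for the set of all definable functions, through the condition $v(1_D)<v(\pi)$. As in the proof in [L], centres may come from Skolem functions. Naming the definable functions makes them quantifier-free.

We assume that there are enough scalars:

**(S)** For every $m\ge1$ and every $z\in K$ with $v(z)\in\mathbb Z$, multiplication by some $\mu\in z(1+\pi^m\mathcal O)$ is definable.

By truncating expansions in a uniformizer, (S) holds if we can multiply by each element of a subring containing a uniformizer and lifts of all residues. This covers [L, Corollary 3.4]. It also covers [L, Theorem 3.3], because the algebraic numbers in a $p$-adically closed field form such a subring [PR, §3].

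Call $(K,\mathcal L)$ *minimal* if, in every elementary extension, every definable subset of the line is $\mathcal L_{\rm dist}$-definable. The setting of [L, Theorem 3.3] is that of reducts of $P$-minimal fields. These are minimal, because semialgebraic subsets of the line are $\mathcal L_{\rm dist}$-definable [CL]. Some such assumption is needed: $\mathbb Q_p$ with all relations named has definable Skolem functions, but $p^{\mathbb Z}$ is not a finite union of cells.

**Theorem 4.** *Let $K$ be any $(\mathbb F_q,\mathbb Z)$-field, and assume (S). Then $(K,\mathcal L)$ has strong cell decomposition if and only if it is minimal and has definable Skolem functions.*

Any cell decomposition, weak or strong, passes to elementary extensions and so implies minimality. Thus Theorem 4 gives both Theorem 3.3 and Corollary 3.4 of [L].

### 5.1. From Skolem functions to cells

This is Mourgues' argument. Let $X\subseteq K^{k+1}$ be definable. By minimality and compactness, the fibres $X_x$ belong to finitely many $\mathcal L_{\rm dist}$-definable families. After partitioning $K^k$ definably, we may assume that one family $(Z_z)$ suffices. A Skolem function $f$ then gives $X_x=Z_{f(x)}$.

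Decompose $Z$ by Corollary 3 and substitute $z=f(x)$. The bases and centres are definable, and the bounds are order-definable. Use Skolem functions again to replace each bound by a definable function with the same valuation.

### 5.2. From cells to Skolem functions

Assume strong cell decomposition. Name the elements of $K$, and take a sufficiently saturated elementary extension $M$ of $(K,\mathcal L,+,\cdot)$. Types and definability still refer only to $\mathcal L$, and $\Gamma$ now denotes the value group of $M$. Let $A\subseteq M$ be small and definably closed, so that $K\subseteq A$. By compactness, it suffices to show that every nonempty $A$-definable subset of $M$ meets $A$.

For $\rho\in\Gamma$, write $B(y,\rho)=\{t:v(t-y)\ge\rho\}$. Adapting a term from [CHR], say that a finite set $C$ *$m$-prepares* $X\subseteq M$ if, whenever $B(y,\rho)$ misses $C$, the ball $B(y,\rho+m)$ is contained in $X$ or disjoint from it. We use two facts.

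**(F1)** *For each formula $\varphi(x,t)$ there are $m$ and finitely many $\emptyset$-definable functions $c_i$ such that $\{c_i(x)\}_i$ $m$-prepares $\varphi(x,M)$ for every $x$.*

Indeed, take the centres of a cell decomposition and use (1).

**(F2)** *Every $A$-definable $S\subseteq\Gamma$ is a finite union of sets $I\cap(j+n\Gamma)$, where $j\in\mathbb Z$ and $I$ is an interval with endpoints in $v(A)\cup\{\pm\infty\}$.*

To see this, decompose $v^{-1}(S)$ into cells and take their images under $v$. The claim is clear for a cell with centre $0$. Consider a cell with centre $c\ne0$. By (1), in its definition we may replace $t-c$ by $t$ when $v(t)\le v(c)-m$, and by $-c$ when $v(t)\ge v(c)+m$. Only finitely many values of $v(t)$ remain. They lie in $v(A)$, because $v(A)+\mathbb Z=v(A)$ by (S).

By (F2), every nonempty $A$-definable subset of $\Gamma$ meets $v(A)$. So a nonempty cell over $A$ with centre $c$ either equals $\{c\}$, or contains a point $y\neq c$ with $v(y-c)\in v(A)$. In the second case it contains $B(y,v(y-c)+m)$. It therefore suffices to prove:

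**(∗)** *If $c\in A$, $y\ne c$ and $\gamma=v(y-c)\in v(A)$, then $A$ meets $B(y,\gamma+\ell)$ for every $\ell\in\mathbb N$.*

For $c=0$, take $a\in A$ with $v(a)=\gamma$. The rings $\mathcal O/\pi^\ell$ are the same in $K$ and $M$, so (S) gives a scalar $\mu\equiv y/a \pmod{\pi^\ell}$. Then $\mu a$ is the required point.

If addition is definable, (∗) follows by translation, and the proof is finished.

### 5.3. Proof of (∗) without addition

We show that (∗) can fail for only finitely many $\gamma$ at each centre. We then avoid these values by changing the centre.

**Lemma 5.** *Fact (F1) holds for formulas $\varphi(x,t,\bar\gamma)$ with additional variables $\bar\gamma$ from $\Gamma$, with $m$ and the $c_i(x)$ independent of $\bar\gamma$.*

For $P$-minimal fields, compare [DH, Theorem 4.1] and [CD]. The local-minimum device in Step 1 is the one used in [DH, Lemma 4.3].

*Proof.* Let $P\subseteq M\cup\Gamma$ be small. Let $B$ be a ball that is *homogeneous over $P$*, meaning that all its points have the same type over $P$.

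*Step 1: every $P$-definable function $e$ to $\Gamma$ that is defined on $B$ is constant on $B$.*

The elements of $e(B)$ are congruent modulo every $n$, so $e(B)$ is finite by (F2). Suppose $e$ is not constant on $B$. Let $R(y)$ be the largest $\rho$ such that $e$ takes at least two values on $B(y,\rho)$. Some fibre of $e$ in $B$ is infinite, so it contains a ball. By (F2), $R$ is defined at the points of that ball, and hence on all of $B$.

Like $e(B)$, the set $R(B)$ is finite. Choose $y_0\in B$ maximizing $R$. Then $B'=B(y_0,R(y_0))$ lies in $B$, and $R$ is constant on $B'$. The formula "$e(y)$ is the least value of $e$ on $B(y,R(y))$" holds at some but not all points of $B'$. This contradicts homogeneity.

*Step 2: $B$ is homogeneous over $P\cup\{\gamma\}$ for every $\gamma\in\Gamma$.*

Let $S_t\subseteq\Gamma$ be a $P$-definable family. We must show that $S_t$ is independent of $t\in B$. Fix one $t\in B$. By (F2), there is $n\ge1$ such that the symmetric difference $T_t=S_t\mathbin\triangle(S_t+n)$ is finite. By homogeneity, $|T_t|$ and $S_t\cap\{0,\dots,n-1\}$ are independent of $t\in B$. By Step 1, so is the $i$-th element of $T_t$ for each $i$. These data determine $S_t$ by induction in steps of $n$, which is valid in $\Gamma$ for sets of the form (F2).

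*Step 3: compactness.*

If the lemma fails for $\varphi$, saturation gives $x,\bar\gamma,y,y'$ such that $\varphi(x,t,\bar\gamma)$ distinguishes $y$ from $y'$, while
$$v(y-y')>v(y-c(x))+m$$
for every $m\in\mathbb N$ and every $\emptyset$-definable function $c$. By (F1), the ball $B(y,v(y-y'))$ is homogeneous over $x$. By repeated use of Step 2, it is homogeneous over $x\bar\gamma$. This is a contradiction. ∎

**Lemma 6.** *There is a $\emptyset$-definable family of finite sets $E(x)\subseteq\Gamma$ such that (∗) holds whenever $\gamma\notin E(c)$. Moreover, $E(x)\subseteq v(K)$ for $x\in K$.*

*Proof.* By (F2), $v(t-x)$ is the valuation of a field element definable over $(x,t)$. Compactness gives a $\emptyset$-definable function $\delta$ with $v(\delta(x,t))=v(t-x)$. Consider the definable families
$$X(x,w,\sigma)=\{t:\delta(x,t)\in B(w,\sigma)\},$$
$$Y(x,\rho,\sigma)=\{\delta(x,t):\ t\in M,\ \ \delta(x,B(t,\rho))\subseteq B(\delta(x,t),\sigma)\}.$$
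Apply Lemma 5 to both, with a common $m$. Let $h_j(x)$ be the points preparing $Y$, and let $E(x)$ consist of the finite values $v(h_j(x))$. The last assertion of the lemma is then clear.

Suppose that $\gamma\notin E(c)$ but $A$ misses $B(y,\gamma+\ell)$. Put
$$\rho=\gamma+\ell+m,\qquad \sigma=\rho+m+1,\qquad w_0=\delta(c,y).$$
Since $v(w_0)=\gamma$, the case of (∗) with centre $0$ gives $w\in A\cap B(w_0,\sigma)$. The set $X(c,w,\sigma)$ contains $y$ and is $m$-prepared by a subset of $A$. It therefore contains $B(y,\rho)$, and so $w_0\in Y(c,\rho,\sigma)$.

As $\gamma\notin E(c)$, the ball $B(w_0,\gamma+1)$ misses all the $h_j(c)$. Hence
$$B(w_0,\gamma+m+1)\subseteq Y(c,\rho,\sigma).$$
The left side consists of $q^{\ell+m}$ disjoint balls of radius $\sigma$, and all its elements have valuation $\gamma$. By the definition of $Y$, each of these balls contains the image under $\delta(c,\cdot)$ of a ball of radius $\rho$ inside $B(c,\gamma)\setminus\{c\}$. But there are only $q^{\ell+m}-1$ such balls of radius $\rho$, a contradiction. ∎

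*Proof of (∗).* Put $B=B(y,\gamma+\ell)$ and $V=\bigcup_{j\in\mathbb N}B(c,\gamma-j)$.

Suppose first that $V$ contains a point $x\in K$. We may assume $x\notin B$, so that $\beta=v(y-x)$ lies in $\gamma+\mathbb Z\subseteq v(A)$. If $\beta\notin E(x)$, apply Lemma 6 with centre $x$. Otherwise $\beta\in v(K)$. The case of (∗) with centre $0$, applied to $K$ in place of $A$, then gives $z\in K$ with $v(y-x-z)\ge\gamma+\ell$. So $x+z\in K\cap B\subseteq A\cap B$.

Now suppose that $V$ misses $K$. By Lemma 5, there are $m$ and one finite subset of $K$ that $m$-prepares all the sets $\{t:\beta\in E(t)\}$. So $E$ is constant on $V$. Choose $j\ge1$ with $\beta=\gamma-j\notin E(c)$. Lemma 6 gives $x\in A$ with $v(x-c)=\beta$. Then $x\in V$ and $v(y-x)=\beta\notin E(x)$. A second application of Lemma 6, with centre $x$, gives a point of $A$ in $B$.

This proves (∗) and Theorem 4. ∎

## References

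- [CD] P. Cubides Kovacsics and F. Delon, *Definable completeness of P-minimal fields and applications*, arXiv:2007.07521.
- [CHR] R. Cluckers, I. Halupczok and S. Rideau-Kikuchi, *Hensel minimality I*, Forum Math. Pi 10 (2022).
- [CL] R. Cluckers and E. Leenknegt, *A version of p-adic minimality*, J. Symb. Log. 77 (2012), 621–630.
- [D] J. Denef, *p-adic semi-algebraic sets and cell decomposition*, J. Reine Angew. Math. 369 (1986), 154–166.
- [DH] L. Darnière and I. Halupczok, *Cell decomposition and classification of definable sets in p-optimal fields*, J. Symb. Log. 82 (2017), 120–136; numbering as in arXiv:1412.2571.
- [F] J. Flenner, *Relative decidability and definability in henselian valued fields*, arXiv:0910.2682.
- [L] E. Leenknegt, *Cell decomposition and definable functions for weak p-adic structures*, arXiv:1205.4170.
- [L2] E. Leenknegt, *Cell decomposition for semi-affine structures on p-adic fields*, arXiv:1111.3379.
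- [M] M.-H. Mourgues, *Cell decomposition for P-minimal fields*, Math. Log. Q. 55 (2009), 487–492.
- [PR] A. Prestel and P. Roquette, *Formally p-adic fields*, Lecture Notes in Math. 1050, Springer, 1984.
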